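\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\SubMon}{\operatorname{SubMon}}
\newcommand{\SubSemi}{\operatorname{SubSemi}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\win}{\operatorname{in}}
\newcommand{\wout}{\operatorname{out}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
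\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Uniform asymptotics for submonoids of products of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirkpatrick et al.\ proved that, for a fixed finite join-semilattice $P$, the number of submonoids of $P\times[n]$ is an exponential sum in $n$ whose largest base is the number $i(P)$ of antichains of $P$. For products of chains, which is the setting of Knuth's problem on max-closed relations, we remove the requirement that $P$ be fixed. If $[n]$ is the longest factor, then $\log\#\SubMon(P\times[n])=(1+O(1/D))(n+1)\log i(P)$, where $D$ is the effective dimension of $P$. The implied constant is absolute and the order $1/D$ is optimal. For all $d\ge3$ and $n\ge1$, we show that $\log_2\#\SubMon([n]^d)$ is $1+\Theta(1/d)$ times the width of $[n]^d$. This sharpens Alekseev's theorem on union-closed families and the bound of Falgas-Ravry, R\"aty, and Tomon on antichains in the hypergrid. We also disprove the conjecture of Kirkpatrick et al.\ on the generating function for max-closed relations.
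\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $[n]=\{0,1,\ldots,n\}$, regarded as a monoid under maximum. Subsets of $[n_1]\times\cdots\times[n_d]$ that are closed under this operation appear in several subjects. They are the union-closed families when every $n_j$ is $1$. They are Knuth's max-closed relations \cite{knuth}. Those containing the identity classify saturated transfer systems for cyclic groups. For $d=2$ they are counted by the poly-Bernoulli numbers, and Knuth \cite[Problem 10]{knuth} asked what happens for larger $d$. We study the asymptotic form of his problem.

\begin{question}
How large is $\#\SubMon([n_1]\times\cdots\times[n_d])$ when $d$ and all of the $n_j$ are allowed to vary?
\end{question}

Kirkpatrick et al.\ \cite{source} treated the case in which a single factor varies. For a finite join-semilattice $P$, they diagonalized a transfer matrix to obtain
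\begin{equation}\label{eq:source}
 \#\SubMon(P\times[n])=\sum_\lambda b_\lambda(P)\lambda^n\sim b_{i(P)}(P)\, i(P)^n\qquad(n\to\infty),
\end{equation}
where $i(P)$ is the number of antichains of $P$ \cite[Theorem 3.3 and Corollary 3.5]{source}. The dependence of the coefficients on $P$ is not understood, so \eqref{eq:source} does not yield an estimate when $P$ grows along with $n$. We prove that, on the logarithmic scale, the largest eigenvalue governs every product of chains.

We call $L=[n_1]\times\cdots\times[n_d]$, with all $n_j\ge1$, a \emph{grid}. Its \emph{sides} are the numbers $t_j=n_j+1$, and its \emph{effective dimension} is
\[
 D(L)=\frac{t_1^2+\cdots+t_d^2}{\max_j t_j^2}.
\]
Thus $D([n]^d)=d$. Throughout, $K$ denotes an absolute constant.

\begin{theorem*}[Theorem \ref{thm:uniform}]
If $P$ is a grid whose sides are at most $n+1$, then
\[
 i(P)^{n+1}\le 2\,\#\SubMon(P\times[n])\le i(P)^{(1+K/D(P))(n+1)}.
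\]
The condition on the sides may be omitted once $D(P)$ exceeds an absolute constant.
\end{theorem*}

Every grid with at least two factors has this form, with $[n]$ a longest factor. The order $1/D$ cannot be improved; see Remark \ref{rmk:sharp}. For equal sides we obtain matching bounds in terms of the \emph{width} $\alpha(L)$, the size of a largest antichain.

\begin{theorem*}[Theorem \ref{thm:cube}]
For all $d\ge3$ and $n\ge1$,
\[
 \Big(1+\frac1{2d}\Big)\alpha([n]^d)\le\log_2\#\SubMon([n]^d)\le\Big(1+\frac Kd\Big)\alpha([n]^d).
\]
\end{theorem*}

For $n=1$, Alekseev \cite{alekseev} proved that this logarithm is $(1+o(1))\binom d{\lfloor d/2\rfloor}$; see also \cite{bdkks}. We know of no earlier determination of the order of the error, even in that case.

Upsets are closed under joins, so the theorem also bounds $i([n]^d)$, the number of high-dimensional partitions in a box. The best previous bound valid for all $n$ that we know of is
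\[
 \log_2 i([n]^d)\le\big(1+K(\log d)^3/d\big)\alpha([n]^d),
\]
due to Falgas-Ravry, R\"aty, and Tomon \cite{frt}. Corollary \ref{cor:antichains} removes the factor $(\log d)^3$. The error $O(1/d)$ was known for $n=2$ \cite{pst}, and $i([n]^d)$ itself is known asymptotically for $n=1$ \cite{korshunov} and $n=2$ \cite{jps}.

In \cite[\S3.3]{source} it is conjectured that the exponential generating function for submonoids of products of $d$ chains is rational in $e^{x_1},\ldots,e^{x_d}$, as it is for $d=2$ \cite{kaneko}. The easy lower bound in Theorem \ref{thm:uniform} already disproves this for every $d\ge3$; see Corollary \ref{cor:conj}. The upper bound extends to products with an arbitrary finite monoid, which need not be commutative.

\begin{theorem*}[Theorem \ref{thm:monoids}]
Fix a finite monoid $M$, and let $L$ range over grids of large effective dimension $D$. Then $\log_2\#\SubMon(M\times L)$ has order $\alpha(L)$ if $M$ is a union of groups, and order $|L|$ otherwise. If $M$ is commutative and idempotent, it equals $(1+O_M(1/D))\,|M|\,\alpha(L)$.
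\end{theorem*}

Our proof exposes a random submonoid one level at a time and charges its entropy to a flow on the Hasse diagram, in the spirit of Kahn's work on Dedekind's problem \cite{kahn}. A preliminary localization uses the Kleitman--Winston algorithm \cite{kw}, together with rectangle partitions and random chains as in \cite{frt}. The idea of splitting the coordinates so that irreducible elements form antichains goes back to Kleitman's work on union-free families; see \cite{kleitman}.

Two difficulties have no counterpart for antichains. First, the flow can leave a submonoid and enter it again. We control this in Proposition \ref{prop:flux}. Second, a submonoid can contain an error-correcting code below its main level, and the usual entropy bound overcounts such codes by a logarithmic factor in the exponent. A similar factor arises in counting matroids, where it was removed by containers \cite{bpp}. We remove it in Lemma \ref{lem:entropy}, using exposure in a random order as in \cite{radha}.

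\begin{remark}
Our results concern logarithms and do not give exact values. For bounded $d$ they determine the logarithm only up to a constant factor (Theorem \ref{thm:order}). For example, $\log\#\SubMon([n]^3)=\Theta(n^2)$, but we do not determine the constant.
\end{remark}

\subsection*{Overview}
Section \ref{sec:containers} confines the irreducible elements of a submonoid to one of a few sets of size $O(\alpha)$. Section \ref{sec:flux} bounds the flow into a submonoid through such a set. Section \ref{sec:count} gives the entropy argument and deduces the theorems above. Section \ref{sec:transfer} records the consequence for transfer systems.

\section{Containers for irreducible elements}\label{sec:containers}

Implied constants are absolute unless a subscript indicates otherwise. Join-semilattices have a least element $0$. Subsemigroups and upsets may be empty, so a finite join-semilattice $P$ has $i(P)$ upsets and satisfies $\#\SubSemi P=2\,\#\SubMon P$.

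\subsection{Grids}
Let $L$ be a grid with sides $t_1,\ldots,t_d$, and put
\[
 t=\max_jt_j,\qquad \sigma^2=\sum_jt_j^2,\qquad D=\sigma^2/t^2,\qquad\alpha=\alpha(L).
\]
Write $e_j$ for the unit vectors, $\rk x=\sum_jx_j$, and $L(k)=\{x\mid\rk x=k\}$. Let $\mu=\lfloor\frac12\sum_jn_j\rfloor$. We use the classical facts, due to de Bruijn--Tengbergen--Kruyswijk and to Anderson, that
\begin{equation}\label{eq:width}
 \alpha=|L(\mu)|=\Theta(|L|/\sigma)
\end{equation}
and that $L$ can be partitioned into $\alpha$ chains \cite[Chapters 3 and 4]{anderson}. Note that $\alpha\ge d\ge D$.

For a set $B$ of coordinates, let $L_B=\prod_{j\in B}[n_j]$. A \emph{$B$-fiber} is a maximal set of points of $L$ that agree outside $B$. A $\{j\}$-fiber is a \emph{$j$-line}.

For $-1\le s\le n_j$, put $a_j(s)=(s+1)(n_j-s)$. Then $0\le a_j(s)\le t_j^2/4$ and $a_j(s-1)-a_j(s)=2s-n_j$. Define
\[
 u_B(x)=\sum_{j\in B}a_j(x_j),\qquad v_B(x)=\sum_{j\in B}a_j(x_j-1).
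\]
If the edge $(x,x+e_j)$ has weight $a_j(x_j)$, these are the weights leaving and entering $x$ in the directions of $B$. For uniformly random $x$, the difference $v_B-u_B$ has mean $0$ and variance at most $\sigma^2$. Hence
\begin{equation}\label{eq:div}
 \sum_{x\in L}|v_B(x)-u_B(x)|\le\sigma|L|.
\end{equation}
We omit $B$ when it consists of all coordinates. A point $x$ is \emph{regular} if $u(x),v(x)\ge\sigma^2/100$.

From here through Theorem \ref{thm:upper}, we assume that $D\ge D_0$ for a sufficiently large absolute constant $D_0$.

\subsection{Thin sets}

\begin{defn}
Let $S$ be a submonoid of $L$. A point $x\in L$ is \emph{$S$-reducible} if it is the join of the elements of $S$ strictly below it. In particular, $0$ is $S$-reducible. We write $\Red S$ for the set of such points and $J(S)=S\setminus\Red S$.
\end{defn}

The set $\Red S$ is a submonoid of $S$, and $J(S)$ generates $S$. Every $x\in L\setminus\Red S$ has a \emph{private coordinate} $j$, meaning that $z_j<x_j$ for all $z\in S$ with $z<x$. We fix one and call it $\pr_S(x)$. We will often use the following consequence:
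\begin{equation}\label{eq:private}
 \text{if $x\notin\Red S$ and $x-se_j\in S$ for some $s\ge1$, then $j=\pr_S(x)$.}
\end{equation}

\begin{defn}
A set $Z\subseteq L$ is \emph{thin} if each $z\in Z$ can be assigned a set $I(z)$ of at most two coordinates so that any two elements $z<z'$ of $Z$ differ in some coordinate of $I(z)\cup I(z')$.
\end{defn}

\begin{lemma}\label{lem:thin}
For every submonoid $S$ and integer $s\ge0$, the set
\[
 Z_s(S)=\{c+se_j\in L\mid c\in J(S),\ 1\le j\le d\}\setminus\Red S
\]
is thin. In particular, $J(S)=Z_0(S)$ is thin.
\end{lemma}
\begin{proof}
For $s=0$, take $I(c)=\{\pr_S(c)\}$. For $s\ge1$ and $z=c+se_j$, take $I(z)=\{j,\pr_S(c)\}$. Suppose that $z<z'=c'+se_{j'}$ agree on $I(z)\cup I(z')$. If $j=j'$, then $c<c'$ agree in coordinate $\pr_S(c')$, which is impossible. If $j\ne j'$, then $c_{j'}=z_{j'}=z'_{j'}$. Thus $z'=c\vee c'$ is $S$-reducible, which is again impossible.
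\end{proof}

\begin{prop}\label{prop:containers}
There is a family of $2^{O(\alpha/D)}$ subsets of $L$, called \emph{containers}, such that every thin set lies in one of them. Each container has $O(\alpha)$ points, of which $O(\alpha/D)$ are irregular.
\end{prop}
\begin{proof}
Divide the coordinates greedily into five blocks, each with $\sum t_j^2\ge\sigma^2/6$. Each set $I(z)$ misses at least three blocks. A thin set is therefore a union of ten sets, each of which is an antichain in every $(B_1\cup B_2\cup B)$-fiber for some three blocks $B_1,B_2,B$. It suffices to construct containers for one such set $Z$. We do so in three steps.

\emph{Step 1: a container of size $O(D\alpha)$.} Partition $L_{B_1}$ and $L_{B_2}$ into as few chains as possible. This divides each $(B_1\cup B_2)$-fiber into rectangles, that is, products of two chains. By \eqref{eq:width}, the side lengths $\ell_1,\ell_2$ of the rectangles in one fiber satisfy
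\[
 \sum(\ell_1+\ell_2)=O(|L_{B_1\cup B_2}|/\sigma).
\]
Cut each rectangle into cells of side $q=\lceil D\rceil$, with smaller cells in the last row and column. An antichain in the rectangle lies in a staircase path of cells from the top left to the bottom right. Such a path has at most $(\ell_1+\ell_2)/q$ steps and covers at most $2q(\ell_1+\ell_2)$ points.

Thus $Z$ lies in one of $2^{O(\alpha/D)}$ sets $X_0$, each with $O(D|L_{B_1\cup B_2}|/\sigma)$ points in every $(B_1\cup B_2)$-fiber. In particular, $|X_0|=O(D\alpha)$.

For uniformly random $x$, both $u_B$ and $v_B$ have mean $\sum_{j\in B}(t_j^2-1)/6\ge\sigma^2/48$. Since $\sum t_j^4\le t^2\sigma^2$, Hoeffding's inequality shows that $\min(u_B,v_B)<\sigma^2/100$ with probability $e^{-\Omega(D)}$. This condition is constant on $(B_1\cup B_2)$-fibers, so it holds at only $O(De^{-\Omega(D)}\alpha)=O(\alpha/D)$ points of $X_0$. Put these points into the container, and let $X_1$ be the rest of $X_0$. All points of $X_1$ are regular.

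\emph{Step 2: pruning.} Write $x\prec y$ if $x<y$ and the two points lie in the same $B$-fiber. Start with $X=X_1$. While some $x\in X$ has more than $D^3$ points $y\succ x$ in $X$, take the first such $x$ in a fixed order and delete it. If $x\in Z$, also record $x$ and delete all these points $y$.

Let $F$ be the set of recorded points. Then $Z\cap X_1\subseteq F\cup X$, and the final set $X$ is determined by $X_1$ and $F$. Moreover $|F|\le|X_1|/D^3$, so there are $2^{O(\alpha D^{-2}\log D)}$ choices for $F$. Add $F\cup X$ to the container.

\emph{Step 3: the final set $X$ has $O(\alpha)$ points.} Consider the random walk that moves from $x$ to $x+e_j$, for $j\in B$, with probability $a_j(x_j)/u_B(x)$, and stops at the top of its fiber. At most three steps below a point $y\in X$ we have $u_B\ge\sigma^2/100-3t\ge\sigma^2/200$. The transition probabilities there are at most $50/D$. A walk starting at least three levels below $y$ therefore visits $y$ with probability at most $6(50/D)^3$.

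Let $G(x)$ be the expected number of visits to $X$ by the walk started at $x$. Conditioning on the first visit gives $G(x)\le3+6\cdot50^3$. We also have
\[
 u_B(x)G(x)=u_B(x)\mathbf 1_X(x)+\sum_{j\in B}a_j(x_j)G(x+e_j).
\]
Summing over $x$ and using \eqref{eq:div}, we obtain
\[
 \frac{\sigma^2}{100}|X|\le\sum_{x\in X}u_B(x)=\sum_{x\in L}(u_B(x)-v_B(x))G(x)=O(\sigma|L|).
\]
Now \eqref{eq:width} gives $|X|=O(\alpha)$.
\end{proof}

\section{The flux into a submonoid}\label{sec:flux}

\subsection{Edge weights}
We normalize the weights $a_j$ so that about one unit leaves each regular point. Put
\[
 \gamma_j(x)=\frac1{\max\{u(x)-a_j(x_j),\ \sigma^2/100\}},\qquad w_j(x)=\gamma_j(x)a_j(x_j).
\]
From now on the edge $(x,x+e_j)$ has weight $w_j(x)$. Let $\wout(x)$ and $\win(x)$ be the total weights leaving and entering $x$. The factor $\gamma_j$ is constant on each $j$-line.

With $\gamma=1/\max\{u,\sigma^2/100\}$, we have
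\[
 4/\sigma^2\le\gamma\le\gamma_j\le100/\sigma^2\qquad\text{and}\qquad\gamma_j-\gamma\le\gamma\gamma_jt_j^2/4\le25\gamma/D.
\]
It follows that
\begin{equation}\label{eq:weights}
 w_j\le\frac{25}D,\qquad \frac{4v}{\sigma^2}\le\win\le25,\qquad \wout\le1+\frac{25}D,\qquad \wout(x)\ge1\ \text{ for regular }x.
\end{equation}
Let $\rho(y)=(\rk y-\frac12\sum_jn_j)/t$ and $L^+=\{y\mid\rho(y)>0\}$. Since $\sum_j(\gamma_j-\gamma)=O(1/\sigma^2)$, the net weight absorbed at $y$ is
\begin{equation}\label{eq:delta}
 \delta(y):=\win(y)-\wout(y)=\sum_j\gamma_j(y)(2y_j-n_j)=2t\gamma(y)\rho(y)+O(t/\sigma^2).
\end{equation}

For $R\subseteq L$, let $\Delta(R)=\sum_{y\in R\triangle L^+}|\rho(y)|$. This measures how far $R$ is from the upper half of the grid.

\begin{lemma}\label{lem:absorb}
For every $R\subseteq L$,
\[
 \sum_{y\in R}\delta(y)\le\alpha+O(\alpha/D)-\frac{4t}{\sigma^2}\Delta(R).
\]
\end{lemma}
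\begin{proof}
The sum of $\delta$ over $L^+$ is the total weight leaving $L(\mu)$, which is at most $(1+25/D)\alpha$. By \eqref{eq:delta}, passing from $L^+$ to $R$ changes the sum by at most
\[
 \frac t{\sigma^2}\sum_{y\in R\triangle L^+}\big(c-8|\rho(y)|\big)
\]
for an absolute constant $c$. Only $O(t\alpha)$ points satisfy $4|\rho(y)|\le c$, and $t^2/\sigma^2=1/D$. The claim follows.
\end{proof}

\subsection{The flux inequality}
For the rest of this section, fix a submonoid $R$ of $L$ and a set $C$ with $J(R)\subseteq C\subseteq L$.

\begin{defn}\label{defn:flux}
An edge $(x,x+e_j)$ is an \emph{entry edge} if $x+e_j$ is the lowest point of $R$ on its $j$-line. For $x\notin R$, put
\[
 \theta(x)=\min\Big\{1,\ 2\sum_{m:\,x+e_m\in R}w_m(x)\Big\}.
\]
The \emph{coefficient} of an entry edge $(x,y)$ is $1$ if $y\in J(R)$, is $\theta(x)$ if $y\notin J(R)$ and $x\in C$, and is $0$ otherwise. The \emph{flux} $\Psi(R,C)$ is the sum over all entry edges of coefficient times weight.
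\end{defn}

\begin{prop}\label{prop:flux}
We have $\Psi(R,C)\le\alpha+O\big((\alpha+|C|)/D\big)$.
\end{prop}

We begin by working on one line at a time. Let $x<y$ lie on a line $\ell$. Call $(x,y)$ an \emph{exit pair} if $x\in R$ and $y\notin R$. Call it an \emph{entry pair} if $y\in R$ and $x$ is strictly below every point of $R\cap\ell$. Let $\ex(\ell)$ and $\en(\ell)$ count these pairs. If $\ell$ has direction $j$, then
\begin{equation}\label{eq:line}
 \sum_{y\in R\cap\ell}(2y_j-n_j)=\sum_{x<y\text{ in }\ell}\big(\mathbf 1_R(y)-\mathbf 1_R(x)\big)\ge\en(\ell)-\ex(\ell).
\end{equation}

Write $\gamma_\ell$ for the value of $\gamma_j$ on $\ell$. Suppose that $\ell$ has an entry edge. Let $\theta_\ell$ be its coefficient and $\xi_\ell$ the $j$-th coordinate of its upper end. Let $\beta_\ell$ be the number of points of $\ell\setminus R$ above that end. The weight of the edge is
\[
 \gamma_\ell\,\xi_\ell(n_j+1-\xi_\ell)=\gamma_\ell\big(\en(\ell)+\xi_\ell\beta_\ell\big).
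\]
For lines with no entry edge, put $\theta_\ell=\xi_\ell=\beta_\ell=0$. Multiplying \eqref{eq:line} by $\gamma_\ell$ and summing over all lines gives
\begin{equation}\label{eq:account}
 \Psi(R,C)\le\sum_{y\in R}\delta(y)+\frac{100}{\sigma^2}\sum_\ell\ex(\ell)-\frac4{\sigma^2}\sum_{\ell:\,\theta_\ell=0}\en(\ell)+\sum_\ell\theta_\ell\gamma_\ell\xi_\ell\beta_\ell.
\end{equation}
The next two lemmas bound the last sum and the number of exit pairs.

\begin{lemma}\label{lem:holes}
We have $\sum_\ell\theta_\ell\gamma_\ell\xi_\ell\beta_\ell=O\big((\alpha+|C|)/D\big)$.
\end{lemma}
\begin{proof}
First consider the lines whose entry edge ends at some $c\in J(R)$. Fix $1\le s<t$. By \eqref{eq:private}, the pairs $(c,j)$ with $c+se_j\in L\setminus R$ inject into $Z_s(R)$. This set has $O(\alpha)$ points by Lemma \ref{lem:thin} and Proposition \ref{prop:containers}. The sum of $\beta_\ell$ over these lines is thus $O(t\alpha)$. Since $\gamma_\ell\xi_\ell=O(t/\sigma^2)$, they contribute $O(\alpha/D)$.

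Every other line with $\theta_\ell>0$ has an entry edge $(x,x+e_j)$ with $x\in C$. Bound $\theta_\ell$ by the sum of $2w_m(x)$ over those $m$ with $x+e_m\in R$. The terms with $m\in\{j,\pr_R(x)\}$ total $O(1/D)$, and $\gamma_\ell\xi_\ell\beta_\ell=O(t_j^2/\sigma^2)$. After summing over $j$ and $x$, these terms contribute $O(|C|/D)$.

The remaining terms contribute $O(t/\sigma^4)\sum_{s=2}^{t-1}\Sigma_s$. Here $\Sigma_s$ is the sum of $a_m(x_m)$ over the triples $(x,j,m)$ with
\[
 x\notin R,\qquad x+e_j,\ x+e_m\in R,\qquad x+se_j\in L\setminus R,\qquad m\notin\{j,\pr_R(x)\}.
\]
By \eqref{eq:width}, it suffices to prove $\Sigma_s\le8\sigma|L|$. A uniformly random set $B$ of coordinates contains $m$ and omits $j$ and $\pr_R(x)$ with probability at least $1/8$. It is therefore enough to fix $B$ and show that the triples with this property contribute at most $\sigma|L|$.

Let $V$ be the upward closure, within each $B$-fiber, of
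\[
 \{z\in L\mid z-se_k\in R\text{ for some }k\notin B\}.
\]
For such a triple put $y=x+se_j$. Then $y+e_m\in V$. We claim that $y\notin V$. Otherwise, some $z\le y$ in the same $B$-fiber has $z-se_k\in R$ with $k\notin B$. If $k=j$, then $z-se_j$ is an element of $R$ below $x$ that agrees with $x$ in coordinate $\pr_R(x)$. If $k\ne j$, then $y=(z-se_k)\vee(x+e_j)\in R$. Both are contradictions.

Thus the edge $(y,y+e_m)$ enters $V$, and $a_m(y_m)=a_m(x_m)$. This edge determines the triple, since $j=\pr_R(y)$ by \eqref{eq:private}. No edge in a direction of $B$ leaves $V$. Hence the total $a$-weight of the edges entering $V$ in these directions is $\sum_{z\in V}(v_B(z)-u_B(z))$. By \eqref{eq:div}, this is at most $\sigma|L|$.
\end{proof}

The next lemma is the core of the argument. If a point of $R$ has many exits, then taking two or three of them together either leads back into $R$ or reaches a point from which the starting point can be recovered. The first alternative produces entry pairs, and the second cannot happen too often.

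\begin{lemma}\label{lem:exits}
We have
\[
 \sum_\ell\ex(\ell)\le\frac t{25}\Delta(R)+\frac1{25}\sum_{\ell:\,\theta_\ell=0}\en(\ell)+O\big(t^2(\alpha+|C|)\big).
\]
\end{lemma}
\begin{proof}
Let $r_0=10^4$. By \eqref{eq:private}, each $y\notin R$ is the top of fewer than $t$ exit pairs. Only $O(t\alpha)$ points have $|\rho(y)|\le r_0$. So the number of exit pairs $(x,y)$ with $\rho(x)\ge-r_0$ is at most
\[
 \frac t{25}\sum_{y\in L^+\setminus R}\rho(y)+O(t^2\alpha).
\]
It remains to treat those $x\in R$ with $\rho(x)<-r_0$.

\emph{Step 1: gaps and bridges.} Let $Q=\{0,\ldots,t-1\}^d$. For $x,q\in Q$ and a set $A$ of coordinates, let $x[A\to q]$ be obtained from $x$ by replacing $x_k$ with $q_k$ for each $k\in A$. For $x\in R$ and $q\in Q$, put
\[
 E(x,q)=\{k\mid x_k<q_k\le n_k\text{ and }x[k\to q]\notin R\},\qquad h=h(x,q)=|E(x,q)|.
\]
The number of exit pairs with bottom $x$ is $t^{1-d}\sum_qh(x,q)$. The pairs $(x,q)$ with $h\le|\rho(x)|/25$ contribute at most $\frac t{25}\sum_{x\in R\setminus L^+}|\rho(x)|$. This accounts for the rest of the term $\frac t{25}\Delta(R)$. From now on we consider only pairs with $h>|\rho(x)|/25>400$.

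Call $A\subseteq E(x,q)$ a \emph{gap} if $x[A'\to q]\notin R$ for every nonempty $A'\subseteq A$. All singletons in $E(x,q)$ are gaps. Call $A\subseteq E(x,q)$ a \emph{bridge} if $|A|\in\{2,3\}$, every proper subset of $A$ is a gap, and $x[A\to q]\in R$.

Let $g$ be the number of gaps of size three and $g'$ the number of bridges. Every three-element subset of $E(x,q)$ is a gap or contains a bridge. Hence $h^3/12\le\binom h3\le g+hg'$, and so
\begin{equation}\label{eq:h}
 h\le\frac{12g}{h^2}+\frac{12g'}h.
\end{equation}

For $y\in L$ and $p\in Q$, let $\Box(y,p)$ be the set of points $y[A'\to p]$ with $A'\subseteq\{k\mid p_k<y_k\}$. We claim that
\begin{equation}\label{eq:recover}
 \begin{gathered}
 \text{if $A$ is a gap, $y=x[A\to q]$, and $p$ agrees with $x$ on $A$,}\\
 \text{then $x$ is the largest element of $R\cap\Box(y,p)$.}
 \end{gathered}
\end{equation}
Indeed, if $z=y[A'\to p]\in R\cap\Box(y,p)$, then $R$ contains $x\vee z=x[A\setminus A'\to q]$. This forces $A\subseteq A'$, so $z\le x$. In particular, the map
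\begin{equation}\label{eq:swap}
 (x,q,A)\longmapsto(y,p)=\big(x[A\to q],\ q[A\to x]\big)
\end{equation}
is injective on triples in which $A$ is a gap.

\emph{Step 2: the contribution of gaps.} If $|A|=3$ in \eqref{eq:swap}, then $\rho(x)\le\rho(y)\le\rho(x)+3<0$. Therefore
\[
 t^{1-d}\sum_{x,q}\frac{12g}{h^2}=O\Big(t\sum_{y\in L}\frac1{1+\rho(y)^2}\Big)=O(t^2\alpha),
\]
because each level has at most $\alpha$ points.

\emph{Step 3: bridges on lines with $\theta_\ell=0$.} For a bridge $A$, put
\[
 j=\min A,\qquad y=x[A\setminus\{j\}\to q],\qquad z=x[A\to q].
\]
Then $(y,z)$ is an entry pair on a $j$-line $\ell$. Indeed, a point $y'\le y$ of $R\cap\ell$ would give $y=x\vee y'\in R$.

Apply \eqref{eq:swap} to the gap $A\setminus\{j\}$. The pair $(y,z)$ determines $j$ and $p_j=z_j$, so it arises from at most $t^{d-1}$ triples $(x,q,A)$. Since $12/h\le1/25$, the bridges with $\theta_\ell=0$ contribute at most $\frac1{25}\sum_{\theta_\ell=0}\en(\ell)$ to $t^{1-d}\sum_{x,q}12g'/h$.

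\emph{Step 4: bridges on lines with $\theta_\ell>0$.} The entry edge of such a line has an endpoint $c\in C$ that is not $R$-reducible. Fix one for each line, and call it the \emph{anchor} of the corresponding triples $(x,q,A)$. Note that $y\le c\le z$. We will show that the sum of $1/h$ over all triples with a given anchor $c$ is at most $t^{d+1}$. These bridges then contribute at most $12t^2|C|$, and the lemma follows from \eqref{eq:h}.

Say that $(p,b)\in Q^2$ \emph{represents} $(x,q,A)$ if $p$ agrees with $x$ on $A$ and $b$ agrees with $q$ outside $A\setminus\{j\}$. Each triple has exactly $t^{d-1}$ representatives among the $t^{2d}$ elements of $Q^2$. So it suffices to fix $c,p,b$ and prove that $\sum1/h\le1$, where the sum is over the represented triples with anchor $c$. We may assume that there is at least one.

There is at most one such triple for each $j$. Indeed, $y=c[j\to p]$, so \eqref{eq:recover} determines $x$ and $A\setminus\{j\}$, and then $q=b[A\setminus\{j\}\to c]$.

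Let $\hat x\in R$ be the join of the elements of $R\cap\Box(c,p)$ other than $c$. Since $c$ is not $R$-reducible, the set $A_0$ of coordinates in which $\hat x$ differs from $c$ is nonempty. We have $\hat x=c[A_0\to p]$. Put
\[
 \hat E=A_0\cup\{k\notin A_0\mid c_k<b_k\le n_k\text{ and }\hat x[k\to b]\notin R\}.
\]
This set depends only on $c,p,b$. We claim that every triple under consideration satisfies
\[
 j\in\hat E\subseteq E(x,q).
\]
The claim shows that there are at most $|\hat E|$ triples, each with $h\ge|\hat E|$, as required.

Since $x=c[A\to p]$ is an element of $R\cap\Box(c,p)$ other than $c$, we have $x\le\hat x$ and $A_0\subseteq A$. Suppose that $j\notin A_0$. Then $\hat x[j\to b]=x[A\setminus A_0\to q]$. This point is not in $R$, since $A\setminus A_0$ is a nonempty proper subset of a bridge. Also $b_j\ge c_j$, and equality is excluded because $\hat x\in R$. Thus $j\in\hat E$.

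Finally, $A\subseteq E(x,q)$, so consider $k\in\hat E\setminus A$. Then $x_k=c_k<b_k=q_k\le n_k$. If $x[k\to q]$ were in $R$, its join with $\hat x$, namely $\hat x[k\to b]$, would be in $R$ too. Hence $k\in E(x,q)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Substitute Lemmas \ref{lem:absorb}, \ref{lem:holes}, and \ref{lem:exits} into \eqref{eq:account}. The multiples of $\Delta(R)$ cancel, and so do the multiples of $\sum_{\theta_\ell=0}\en(\ell)$.
\end{proof}

\section{Enumerating submonoids of grids}\label{sec:count}

\subsection{An entropy lemma}
We write $\HH$ for Shannon entropy in bits. In the application of the next lemma, $X$ and $Y$ lie in consecutive levels and $N_y$ is the set of points of $X$ covered by $y$.

Let $X$ and $Y$ be finite sets. Let $N_y\subseteq X$ for $y\in Y$, with $|N_y\cap N_{y'}|\le1$ whenever $y\ne y'$. Suppose that nonnegative numbers $\omega_0(x)$ and $\omega(x,y)$ are given, where $\omega(x,y)=0$ unless $x\in N_y$, and
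\[
 \omega(x,y)\le\frac{50}D,\qquad\sum_x\omega(x,y)\le50,\qquad 1-\omega_0(x)\le\sum_y\omega(x,y)\le2.
\]
For $A\subseteq X$, call $y$ \emph{empty}, \emph{single}, \emph{light}, or \emph{heavy} according as $|A\cap N_y|$ is $0$, is $1$, lies in $[2,D^{2/3}]$, or exceeds $D^{2/3}$.

\begin{lemma}\label{lem:entropy}
Every random subset $A$ of $X$ satisfies
\[
 \HH(A)\le\sum_x\omega_0(x)+\EE\Big[\sum_{y\text{ heavy}}\sum_x\omega(x,y)+\frac{\#\{y\text{ light}\}}{50}\Big]+O\Big(\frac{|X|+|Y|}D\Big).
\]
\end{lemma}
\begin{proof}
Give the points of $X$ independent uniform times $\tau_x\in[0,1]$, independently of $A$. Let $f_x=\mathbf 1_A(x)$. Let $\mathcal F_x$ consist of all the times and of the values $f_{x'}$ with $\tau_{x'}<\tau_x$. By the chain rule, $\HH(A)=\sum_x\HH(f_x\mid\mathcal F_x)$.

Let $T_y$ record which of the four types $y$ has. The differences $\HH(f_x\mid\mathcal F_x)-\HH(f_x\mid\mathcal F_x,T_y)$ are nonnegative, and their sum over $x$ is $\HH(T_y)\le2$. Therefore
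\begin{equation}\label{eq:shearer}
 \HH(A)\le\sum_x\omega_0(x)+\frac{100|Y|}D+\sum_{x,y}\omega(x,y)\HH(f_x\mid\mathcal F_x,T_y).
\end{equation}
If $\pi\in[0,1/2]$ is any function of $(\mathcal F_x,T_y)$, then Gibbs' inequality and the bound $-\log_2(1-\pi)\le2\pi$ give
\begin{equation}\label{eq:gibbs}
 \HH(f_x\mid\mathcal F_x,T_y)\le\EE\big[f_x\log_2(1/\pi)+2\pi(1-f_x)\big].
\end{equation}

Call $x$ \emph{early} if $\tau_x\le D^{-1/2}$, and \emph{late} otherwise. Let $s_x$ be the number of $y'\in Y$ such that $N_{y'}$ contains $x$ and contains exactly one point of $A$ preceding $x$. With $\eta=1/200$, choose
\[
 \pi=\begin{cases}
 0&\text{if $y$ is empty,}\\
 1/2&\text{if $y$ is heavy,}\\
 1/D&\text{if $y$ is light, or if $y$ is single and $x$ is early,}\\
 2^{-1-\eta s_x}&\text{if $y$ is single and $x$ is late.}
 \end{cases}
\]
We estimate the last sum in \eqref{eq:shearer} using \eqref{eq:gibbs}, conditioning on $A$ and averaging over the times. An empty $y$ contributes $0$, and a heavy $y$ contributes $\sum_x\omega(x,y)$. A light $y$ contributes at most $50D^{-1/3}\log_2D+100/D\le1/100$. It remains to treat single $y$.

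First consider the terms with $x\in A$. There is one for each single $y$. Together they contribute at most
\[
 \frac{50|Y|}D\big(D^{-1/2}\log_2D+1\big)+2\eta\,\EE\sum_{x\in A\text{ late}}s_x.
\]
The last sum counts those $y'$ for which the second point of $A\cap N_{y'}$ exists and is late. A heavy $y'$ has this property with probability $O(1/D)$, because its number of early points of $A$ is binomial with mean at least $D^{1/6}$. These terms therefore contribute at most $\#\{y\text{ light}\}/100+O(|Y|/D)$.

Now fix $x\notin A$. When $x$ is early, its terms total at most $4/D$. Let $\nu$ be the number of single $y$ with $x\in N_y$. Their points of $A$ are distinct, since two sets $N_y$ share at most one point. Given $\tau_x=\tau$, each of these points precedes $x$ independently with probability $\tau$, and $s_x$ is at least the number that do. The late terms thus contribute at most
\[
 \frac{50\nu}D\int_0^1\big(1-(1-2^{-\eta})\tau\big)^\nu\,d\tau\le\frac{50}{(1-2^{-\eta})D}.
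\]
Summing over $x\notin A$ completes the proof.
\end{proof}

\subsection{General results}

\begin{theorem}\label{thm:upper}
If $L$ is a grid of effective dimension $D\ge D_0$, then
\[
 \log_2\#\SubMon L\le(1+O(1/D))\,\alpha(L).
\]
\end{theorem}
\begin{proof}
For each submonoid $S$, choose a union $C$ of three containers that contains the thin sets $J(S)$, $Z_1(S)$, and $J(\Red S)$. Classify the submonoids by $C$ and by the set of irregular points of $J(S)$. By Proposition \ref{prop:containers}, there are $2^{O(\alpha/D)}$ classes and $|C|=O(\alpha)$.

Let $S$ be uniformly distributed in one class, and put $R=\Red S$. We will prove that
\begin{equation}\label{eq:goal}
 \HH(S)\le\EE\,\Psi(R,C)+O(|C|/D).
\end{equation}
The theorem then follows from Proposition \ref{prop:flux}.

Expose $J(S)$ one level at a time. Fix $k\ge1$ and condition on the points of $J(S)$ of rank less than $k$. Let $S'$ be the submonoid they generate. Every element of $R$ of rank at most $k$ lies in $S'$, and every element of $S'$ of rank at least $k$ lies in $R$. Consequently
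\begin{equation}\label{eq:new}
 (R\cap L(k+1))\setminus S'\subseteq J(R).
\end{equation}

Let $X$ be the set of regular points of $L(k)$ that belong to $J(S)$ with positive conditional probability. Then $X\subseteq C$, and $X$ is disjoint from $S'\cap L(k)=R\cap L(k)$. The information exposed at level $k$ is $A=J(S)\cap X$.

Let $Y$ be the set of points of $L(k+1)\setminus S'$ that cover a point of $X$. Let $N_y$ be the set of points of $X$ covered by $y$. Distinct points $y,y'$ cover at most one common point. Each $y\in Y$ covers a point of $J(S)$ in some outcome, and in that outcome $y\in Z_1(S)\cup J(R)$ by \eqref{eq:new}. Hence $Y\subseteq C$.

A light or heavy $y$ is the join of two points of $A$, so $y\in J(R)$ by \eqref{eq:new}. It also covers a regular point, so \eqref{eq:weights} gives
\[
 \win(y)\ge4(\sigma^2/100-t)/\sigma^2\ge1/50.
\]

For $x\in X$, let $w^0(x)$ and $w^1(x)$ be the total weights of the edges from $x$ into $S'$ and into $Y$. Then $w^0(x)+w^1(x)=\wout(x)\ge1$. We define $\omega_0$ and $\omega$ in two cases.
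\begin{itemize}
\item If $w^0(x)\ge1/2$, let $\omega_0(x)=w^0(x)$, and let $\omega(x,y)$ be the weight of the edge $(x,y)$.
\item If $w^0(x)<1/2$, let $\omega_0(x)=0$, and let $\omega(x,y)$ be that weight divided by $w^1(x)$. Here $w^1(x)>1/2$.
\end{itemize}
By \eqref{eq:weights}, the hypotheses of Lemma \ref{lem:entropy} hold.

Let $\kappa(x)$ be the total weight of the edges from $x$ to heavy points. We claim that
\[
 \omega_0(x)+\sum_{y\text{ heavy}}\omega(x,y)\le\kappa(x)+\theta(x)w^0(x),
\]
with $\theta$ as in Definition \ref{defn:flux}. In the first case $\theta(x)=1$ and equality holds. In the second case the left side is $\kappa/w^1\le\kappa+(\kappa/w^1)w^0$, and $\kappa/w^1\le\min\{1,2\kappa\}\le\theta(x)$.

Lemma \ref{lem:entropy} now bounds the conditional entropy of $A$ by
\[
 \EE\Big[\sum_{y\text{ light or heavy}}\win(y)+\sum_{x\in X}\theta(x)w^0(x)\Big]+O\Big(\frac{|C\cap L(k)|+|C\cap L(k+1)|}D\Big).
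\]
The first sum involves edges ending in $J(R)\setminus S'$. The second involves edges from $C\setminus R$ into $R\cap S'$. Thus no edge occurs twice.

By \eqref{eq:private}, all these edges are entry edges, except possibly one in direction $\pr_R(y)$ for each $y$ and one in direction $\pr_R(x)$ for each $x$. The exceptions have weight $O(1/D)$ each and are absorbed by the error term. Every other edge occurs with at most its coefficient in $\Psi(R,C)$. Averaging over the conditioning and summing over $k$ proves \eqref{eq:goal}.
\end{proof}

Grids of bounded effective dimension are handled by a simpler argument.

\begin{lemma}\label{lem:slices}
Let $P,P_1,\ldots,P_s$ be finite join-semilattices. Then
\[
 \#\SubSemi(P\times[n])\ge i(P)^{n+1}\quad\text{and}\quad\#\SubSemi\Big(\prod_rP_r\Big)\le\prod_r i\Big(\prod_{k\ne r}P_k\Big)^{|P_r|}.
\]
\end{lemma}
\begin{proof}
For any upsets $U_0,\ldots,U_n$ of $P$, the set $\bigcup_kU_k\times\{k\}$ is closed under joins. This proves the first inequality.

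For the second, let $S$ be a subsemigroup of $\prod_rP_r$. A point $x$ lies in $S$ if and only if, for each $r$, some $y\in S$ has $y\le x$ and $y_r=x_r$. So $S$ is determined by the upsets that it generates in the slices obtained by fixing one coordinate.
\end{proof}

\begin{theorem}\label{thm:order}
Let $L=[n_1]\times P$ be a grid with sides $t_1\ge\cdots\ge t_d$, where $d\ge2$. Put $\sigma_k^2=\sum_{j\ge k}t_j^2$ for $k\le d$, and $\sigma_k=1$ for $k>d$. Then $\log\#\SubSemi L$ and $t_1\log i(P)$ are both
\[
 \Theta\Big(\frac{|L|}{\sigma_2}\log\Big(1+\frac{\sigma_2}{\sigma_3}\Big)\Big).
\]
\end{theorem}
\begin{proof}
Let $\phi(a,b)=a^{-1}\log(1+a/b)$, which decreases in each variable. By Lemma \ref{lem:slices}, it suffices to bound $\#\SubSemi L$ from above and $i(P)$ from below.

For $r=1,2,3$, let $P_r$ be the product of the factors $[n_j]$ with $j\equiv r\pmod3$. By \eqref{eq:width}, $P_r$ has a partition into $\Theta(|P_r|/\sigma_r)$ chains. For $r<s$, these divide $P_r\times P_s$ into rectangles. An $\ell\times\ell'$ rectangle has $\binom{\ell+\ell'}{\ell'}$ antichains, and
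\[
 \log\binom{\ell+\ell'}{\ell'}\le F(\ell,\ell'):=\ell'\log\big(e(1+\ell/\ell')\big).
\]
The function $F$ is concave and homogeneous of degree one, hence superadditive. Summing over the rectangles, we have $\sum\ell=\Theta(|P_r||P_s|/\sigma_s)$ and $\sum\ell'=\Theta(|P_r||P_s|/\sigma_r)$. Since $\sigma_r\ge\sigma_s$, it follows that
\[
 \log i(P_r\times P_s)=O\big(|P_r||P_s|\,\phi(\sigma_r,\sigma_s)\big)=O\big(|P_r||P_s|\,\phi(\sigma_2,\sigma_3)\big).
\]
Lemma \ref{lem:slices} now gives the upper bound.

If $t_2\le6\sigma_3$, the lower bound follows from $i(P)\ge2^{\alpha(P)}$ and \eqref{eq:width}. Otherwise $\sigma_2=\Theta(t_2)$. Write $P=[n_2]\times P'$. By Chebyshev's inequality, at least half of $P'$ lies in a set of at most $3\sigma_3$ consecutive levels. Assign to these levels disjoint intervals of $[n_2]$, in decreasing order, each of size $\lfloor t_2/(3\sigma_3)\rfloor\ge2$. Choosing for every point of these levels a value in the corresponding interval produces an antichain of $P$. Hence $\log i(P)\ge\frac12|P'|\log\lfloor t_2/(3\sigma_3)\rfloor$, as required.
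\end{proof}

We can now prove the uniform version of \eqref{eq:source}.

\begin{theorem}\label{thm:uniform}
Let $P$ be a grid with largest side $t$ and effective dimension $D$, and let $n\ge0$. If $n+1\ge t$ or $D\ge D_0$, then
\[
 i(P)^{n+1}\le2\,\#\SubMon(P\times[n])\le i(P)^{(1+K/D)(n+1)}.
\]
\end{theorem}
\begin{proof}
The lower bound is in Lemma \ref{lem:slices}. If $D<D_0$ and $n+1\ge t$, the upper bound follows from Theorem \ref{thm:order} by taking $K$ large.

Suppose that $D\ge D_0$. Divide $[n]$ into intervals $I$ of size at most $t$. Each $P\times I$ is isomorphic to a grid of effective dimension at least $D$ and width at most $|I|\alpha(P)$. Since $1\le\alpha(P)/D$, Theorem \ref{thm:upper} gives
\[
 \log_2\#\SubSemi(P\times I)\le(1+K/D)|I|\alpha(P).
\]
A subsemigroup of $P\times[n]$ meets each $P\times I$ in a subsemigroup. Sum over $I$ and use $\alpha(P)\le\log_2i(P)$.
\end{proof}

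\subsection{Max-closed relations and antichains}

\begin{theorem}\label{thm:cube}
For all $d\ge3$ and $n\ge1$,
\[
 \Big(1+\frac1{2d}\Big)\alpha([n]^d)\le\log_2\#\SubMon([n]^d)\le\Big(1+\frac Kd\Big)\alpha([n]^d).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:upper} if $d\ge D_0$. For $3\le d<D_0$ it follows from Theorem \ref{thm:order} and \eqref{eq:width}.

For the lower bound we use the codes of Graham and Sloane \cite{gs}. Let $L=[n]^d$ and $k=\lceil nd/2\rceil\ge2$, so that $|L(k)|=\alpha$. Decreasing the first coordinate when it is positive, and increasing it otherwise, injects $L(k)$ into $L(k-1)\cup L(k+1)$. The level sizes are symmetric and unimodal, so $|L(k-1)|\ge\alpha/2$.

Partition $L(k-1)$ by the residue of $\sum_jjx_j$ modulo $d$, and let $W$ be a largest part. Then $|W|\ge\alpha/(2d)$. No two points of $W$ differ by $e_j-e_{j'}$ with $j\ne j'$, so the join of two distinct points of $W$ has rank greater than $k$. It follows that
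\[
 \{0\}\cup A\cup\{x\mid\rk x>k\}
\]
is a submonoid for every $A\subseteq W\cup L(k)$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Take $P=[1]^d$ with $d$ odd, and $n=1$. Then $\alpha(P\times[1])=2\alpha(P)$. Korshunov's asymptotic formula \cite{korshunov} implies $\log_2i(P)=(1+2^{-\Omega(d)})\alpha(P)$. By Theorem \ref{thm:cube}, the term $K/D$ in Theorem \ref{thm:uniform} cannot be replaced by $o(1/D)$.
\end{remark}

\begin{corollary}\label{cor:antichains}
For all $d\ge3$ and $n\ge1$, we have $\log_2i([n]^d)\le(1+O(1/d))\,\alpha([n]^d)$.
\end{corollary}
\begin{proof}
Every upset is a subsemigroup, so $i([n]^d)\le2\,\#\SubMon([n]^d)$. Apply Theorem \ref{thm:cube} and the inequality $\alpha\ge d$.
\end{proof}

We turn to the conjecture of \cite[\S3.3]{source}. It concerns the formal power series
\[
 G_d=\sum_{m_1,\ldots,m_d\ge0}\#\SubMon\Big(\prod_j[m_j-1]\Big)\prod_j\frac{x_j^{m_j}}{m_j!}.
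\]
The terms in which some $m_j$ is $0$ may be given any nonnegative coefficients.

\begin{corollary}\label{cor:conj}
For $d\ge3$, the series $G_d$ is not a quotient of convergent power series. In particular, it is not a rational function of $e^{x_1},\ldots,e^{x_d}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:slices}, the coefficient indexed by $(m,m,m,1,\ldots,1)$ is at least $\frac12\binom{2m}m^m/m!^3$. This grows faster than any exponential in $m$. So for all positive $\lambda_1,\ldots,\lambda_d$, the series $G_d(\lambda_1z,\ldots,\lambda_dz)$ has radius of convergence zero.

Suppose that $gG_d=f$, where $f$ and $g$ are convergent and $g\ne0$. Choose positive $\lambda_j$ such that $g(\lambda_1z,\ldots,\lambda_dz)$ is not identically zero. Then $G_d(\lambda_1z,\ldots,\lambda_dz)$ is the Laurent expansion of a function meromorphic at $0$. It therefore converges near $0$, a contradiction.
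\end{proof}

\subsection{Arbitrary finite monoids}
A finite monoid $M$ is a \emph{union of groups} if every $x\in M$ satisfies $x^{k+1}=x$ for some $k\ge1$. Groups and idempotent monoids are examples.

\begin{theorem}\label{thm:monoids}
Let $M$ be a finite monoid, and let $L$ be a grid of width $\alpha$ and effective dimension $D\ge D_0$. Put $\Lambda=\log_2\#\SubMon(M\times L)$.
\begin{enumerate}[(a)]
\item If $M$ is not a union of groups, then $|L|\le\Lambda\le|M||L|$.
\item If $M$ is a union of groups, then $\alpha\le\Lambda\le(1+O(1/D))|M|\alpha$.
\item If $M$ is commutative and idempotent, then $\Lambda=(1+O_M(1/D))|M|\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e$ be the identity of $M$. For (a), choose $x\in M$ that does not belong to $T=\{x^2,x^3,\ldots\}$. Then $\{(e,0)\}\cup(T\times L)\cup(\{x\}\times Z)$ is a submonoid for every $Z\subseteq L$. The upper bound counts all subsets.

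For (b), let $S$ be a submonoid of $M\times L$. If $x^{k+1}=x$, then $(x,y)(x,y')^k=(x,y\vee y')$. So $\{y\mid(x,y)\in S\}$ is a subsemigroup of $L$ for each $x\in M$, and Theorem \ref{thm:upper} gives the upper bound. For the lower bound, the subsets of $\{e\}\times L(\mu)$ generate distinct submonoids.

For (c), we first estimate the levels near the middle of $L$. Let $\Phi_k$ be the total weight leaving $L(k)$. The antichain $L(\mu)$ is thin, so it has $O(\alpha/D)$ irregular points. By \eqref{eq:weights}, $\Phi_\mu\ge(1-O(1/D))\alpha$. For $|k-\mu|\le|M|$, equation \eqref{eq:delta} gives
\[
 \Phi_{k-1}-\Phi_k=\sum_{y\in L(k)}\delta(y)=O_M(\alpha/D).
\]
In this range, therefore, $|L(k)|\ge\Phi_k/(1+25/D)\ge(1-O_M(1/D))\alpha$.

Regard $M$ as a join-semilattice, and let $\operatorname{ht}x$ be the length of a longest chain with top $x$. The set $\{(x,y)\mid\operatorname{ht}x+\rk y=\mu\}$ is an antichain in $M\times L$ with at least $(1-O_M(1/D))|M|\alpha$ points. Its subsets generate distinct submonoids. Together with (b), this proves (c).
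\end{proof}

\section{Connection to saturated transfer systems}\label{sec:transfer}

The saturated transfer systems on a finite lattice are in bijection with its submonoids under join. This is \cite[Theorem 4.2]{source}, which combines results of \cite{bao} and \cite{bose}. If $N=p_1^{n_1}\cdots p_d^{n_d}$ with the $p_j$ distinct primes, then the subgroup lattice of the cyclic group $C_N$ is $[n_1]\times\cdots\times[n_d]$. Theorems \ref{thm:upper} and \ref{thm:cube} thus have the following consequence.

\begin{corollary}
Let $\alpha(N)$ be the number of divisors of $N$ with exactly $\lfloor\frac12\sum_jn_j\rfloor$ prime factors, counted with multiplicity. Let $D=\sum_j(n_j+1)^2/\max_j(n_j+1)^2$. If $D\ge D_0$, then $C_N$ has $2^{(1+O(1/D))\alpha(N)}$ saturated transfer systems. If $d\ge3$ and the $n_j$ are all equal, then it has $2^{(1+\Theta(1/d))\alpha(N)}$.\hfill\qedsymbol
\end{corollary}

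\begin{thebibliography}{KMO+25}

\bibitem[Ale89]{alekseev}
V.B. Alekseev.
\newblock The number of families of subsets that are closed with respect to intersections.
\newblock {\em Diskret. Mat.}, 1(2):129--136, 1989.

\bibitem[And87]{anderson}
I.~Anderson.
\newblock {\em Combinatorics of Finite Sets}.
\newblock Oxford University Press, 1987.

\bibitem[BCH+25]{bose}
J.~Bose, T.~Chih, H.~Housden, L.~Jones II, C.~Lewis, K.~Ormsby, and M.~Rose.
\newblock Combinatorics of factorization systems on lattices.
\newblock Preprint, 2025.

\bibitem[BDK+93]{bdkks}
G.~Burosch, J.~Demetrovics, G.O.H. Katona, D.J. Kleitman, and A.A. Sapozhenko.
\newblock On the number of closure operations.
\newblock In {\em Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1}, pages 91--105. J\'anos Bolyai Math. Soc., 1993.

\bibitem[BHK+25]{bao}
L.~Bao, C.~Hazel, T.~Karkos, A.~Kessler, A.~Nicolas, K.~Ormsby, J.~Park, C.~Schleff, and S.~Tilton.
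\newblock Transfer systems for rank two elementary abelian groups: characteristic functions and matchstick games.
\newblock {\em Tunis. J. Math.}, 7(1):167--191, 2025.

\bibitem[BPP15]{bpp}
N.~Bansal, R.A. Pendavingh, and J.G. van~der Pol.
\newblock On the number of matroids.
\newblock {\em Combinatorica}, 35:253--277, 2015.

\bibitem[FRT23]{frt}
V.~Falgas-Ravry, E.~R\"aty, and I.~Tomon.
\newblock Dedekind's problem in the hypergrid.
\newblock arXiv:2310.12946, 2023.

\bibitem[GS80]{gs}
R.L. Graham and N.J.A. Sloane.
\newblock Lower bounds for constant weight codes.
\newblock {\em IEEE Trans. Inform. Theory}, 26:37--43, 1980.

\bibitem[JPS26]{jps}
M.~Jenssen, J.~Park, and M.~Sarantis.
\newblock On the number of antichains in $\{0,1,2\}^n$.
\newblock arXiv:2601.07650, 2026.

\bibitem[Kah02]{kahn}
J.~Kahn.
\newblock Entropy, independent sets and antichains: a new approach to Dedekind's problem.
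\newblock {\em Proc. Amer. Math. Soc.}, 130:371--378, 2002.

\bibitem[Kan97]{kaneko}
M.~Kaneko.
\newblock Poly-Bernoulli numbers.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 9(1):221--228, 1997.

\bibitem[Kle76]{kleitman}
D.J. Kleitman.
\newblock Extremal properties of collections of subsets containing no two sets and their union.
\newblock {\em J. Combin. Theory Ser. A}, 20:390--392, 1976.

\bibitem[KMO+25]{source}
C.~Kirkpatrick, A.~el~Mahmoud, K.~Ormsby, A.M. Osorno, D.~Schandelmeier-Lynch, R.~Shahar, L.~Yi, A.~Young, and S.~Zhu.
\newblock Enumerating submonoids of finite commutative monoids.
\newblock arXiv:2508.20786, 2025.

\bibitem[Knu24]{knuth}
D.E. Knuth.
\newblock Parades and poly-Bernoulli bijections, 2024.
\newblock \url{https://cs.stanford.edu/~knuth/papers/poly-Bernoulli.pdf}.

\bibitem[Kor81]{korshunov}
A.D. Korshunov.
\newblock The number of monotone Boolean functions.
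\newblock {\em Problemy Kibernet.}, 38:5--108, 1981.

\bibitem[KW82]{kw}
D.J. Kleitman and K.J. Winston.
\newblock On the number of graphs without 4-cycles.
\newblock {\em Discrete Math.}, 41:167--172, 1982.

\bibitem[PST23]{pst}
J.~Park, M.~Sarantis, and P.~Tetali.
\newblock Note on the number of antichains in generalizations of the Boolean lattice.
\newblock arXiv:2305.16520, 2023.

\bibitem[Rad97]{radha}
J.~Radhakrishnan.
\newblock An entropy proof of Bregman's theorem.
\newblock {\em J. Combin. Theory Ser. A}, 77:161--164, 1997.

\end{thebibliography}

\end{document}
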